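# Increase of the action in time-dependent homogeneous power law potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a microcanonical ensemble of one-dimensional oscillators with potential $a(t)q^{2m}/(2m)$. For unbounded growth of $a(t)$, Andresas and Robnik found in a WKB-like approximation that the action at the mean energy tends to a constant, and they observed numerically that this constant exceeds the initial action. We prove the inequality for the exact dynamics, for every integer $m\ge1$, every initial energy and every driving speed, provided that $a^{-1/(m+1)}$ is completely monotone. This covers linear, power law and exponential driving. It follows that the growth laws for the mean energy and the variance hold with strictly positive coefficients. The proof rests on a comparison principle for single trajectories. We also show that, for every $m\ge2$, the inequality can fail if $a$ is only assumed increasing and unbounded with $\dot a/a$ decreasing.

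## 1. Introduction

When a parameter of a Hamiltonian oscillator changes at finite speed, an ensemble of sharp energy spreads over an energy interval. The logarithm of the action at its mean energy is the Gibbs entropy, so the sign of the change of this action is a question about the second law for a small system. We study it for

$$H(q,p,t)=\frac{p^2}{2}+a(t)\frac{q^{2m}}{2m},\qquad m=1,2,\dots,\qquad a(0)=1. \tag{1}$$

The initial points $(q_0,p_0)$ have energy $E_0>0$ and are uniform in the canonical angle, and $\langle\cdot\rangle$ is the average over them. Put

$$\lambda(t)=a(t)^{-1/(m+1)},\qquad W(t)=\lambda(t)E(t).$$

By scaling, the action at the mean energy divided by the initial action is $(\langle W\rangle/E_0)^{(m+1)/(2m)}$.

For $m=1$, Robnik and Romanovski [1] proved that this ratio is at least one for any driving. Papamikos and Robnik [2] proved the same for every $m$ when $a$ makes a single jump. This *PR property* was extended to jumps in other potentials in [3], and the subject is reviewed in [4]. For continuous driving of nonlinear oscillators the property can fail, as shown for finite ramps by numerics and linear response [2, 5]. The classical minimal work principle does not apply to microcanonical initial states [6].

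The closest work is that of Andresas and Robnik [7], who took $a$ increasing and unbounded with $\dot a/a$ decreasing. Using the leading order of the nonlinear WKB-like method [8], they obtained $\langle E\rangle\propto a^{1/(m+1)}$, $\mathrm{Var}\,E\propto a^{2/(m+1)}$ and a constant final action ratio. That this ratio exceeds one was an empirical finding, tabulated for $a=1+t$, $E_0=1/2$ and $m\le6$. We know of no proof for any $m\ge2$.

Call the driving *completely monotone* if $\lambda$ is smooth and nonconstant on $[0,\infty)$ and $(-1)^j\lambda^{(j)}\ge0$ for all $j$. Examples are $a=(1+\epsilon t)^k$, $a=e^{\epsilon t}$, $a=1+\log(1+\epsilon t)$ and their products, with arbitrary $\epsilon,k>0$. Our main result is the following.

*For every completely monotone driving, every integer $m\ge1$ and every $E_0>0$, $W(t)$ converges uniformly over the ensemble to a limit $W_\infty$, and*

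$$\langle W_\infty\rangle>E_0,\qquad \mathrm{Var}\,W_\infty>0. \tag{2}$$

*In particular, the final action ratio is strictly greater than one.*

Section 2 reduces (2) to four explicit conditions on the undriven oscillator. Section 3 verifies them for all $m\ge2$, treats $m=1$ directly, and shows that the hypotheses of [7] alone do not imply (2). All decimal numbers below are values of elementary functions and of the Beta function. No trajectory is computed numerically.

## 2. General theory of completely monotone driving

### 2.1. The energy at large times

We start from a modified energy of a kind that is classical for the Emden–Fowler equation [9]. The equations of motion give

$$\mathcal E=W-\tfrac12\dot\lambda\,qp+\tfrac14\ddot\lambda\,q^2,\qquad \dot{\mathcal E}=\tfrac14\lambda^{(3)}q^2\le0 .$$

By Bernstein's theorem, $\lambda(t)=\int_0^\infty e^{-\sigma t}d\mu(\sigma)$ with a probability measure $\mu$. Hence $\lambda\ddot\lambda\ge\dot\lambda^2$, and all three terms in

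$$\mathcal E=\frac\lambda2\Big(p-\frac{\dot\lambda q}{2\lambda}\Big)^2+\Big(\frac{\ddot\lambda}4-\frac{\dot\lambda^2}{8\lambda}\Big)q^2+\frac{q^{2m}}{2m\lambda^m}$$

are nonnegative. Therefore $q^2=O(\lambda)$ and $p^2=O(1/\lambda)$, uniformly over the ensemble. This gives

$$W(t)=W_\infty+O(|\dot\lambda|+\lambda\ddot\lambda), \tag{3}$$

$$W_\infty=E_0-\tfrac12\dot\lambda(0)q_0p_0+\tfrac14\int_0^\infty|\lambda^{(3)}(t)|\,\big(q_0^2-q(t)^2\big)\,dt. \tag{4}$$

The remainder in (3) tends to zero. Since $\langle q_0p_0\rangle=0$, it remains to find the sign of the mean of the integral.

### 2.2. A comparison principle and the action ratio

Fix $\sigma>0$. Let $U(q,p,a)$ be the Laplace transform at $\sigma$ of the squared coordinate, for the motion that starts at $(q,p)$ with $a$ frozen. For $m\ge2$ we shall prove

$$\partial_aU(q,p,a)<0\qquad\text{for all }(q,p)\ne0,\ a>0,\ \sigma>0. \tag{5}$$

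Along a driven trajectory,

$$\frac{d}{dt}(e^{-\sigma t}U)=e^{-\sigma t}(\dot a\,\partial_aU-q^2).$$

If $\dot a\ge0$, then $E/a$ does not increase, so $U$ stays bounded. Let $q_f$ be the undriven motion with the same initial point. Integration gives

$$\int_0^\infty e^{-\sigma t}(q_f^2-q^2)\,dt=-\int_0^\infty e^{-\sigma t}\,\dot a\,\partial_aU\,dt>0 \tag{6}$$

for every nonconstant, nondecreasing $C^1$ driving. This is the comparison principle.

The undriven ensemble is stationary, so $\langle q_f(t)^2\rangle=\langle q_0^2\rangle$. Inserting $|\lambda^{(3)}|=\int\sigma^3e^{-\sigma t}d\mu$ into (4), we obtain

$$\langle W_\infty\rangle-E_0=\frac14\int_0^\infty\sigma^3\,d\mu(\sigma)\int_0^\infty e^{-\sigma t}\,\dot a\,\langle-\partial_aU\rangle\,dt>0 .$$

Suppose the variance of the continuous function $W_\infty$ were zero. Then for some $E'>E_0$ and large $t$, the evolved energy contour would lie outside the connected set $\{\lambda H\le E'\}$. The contour surrounds the origin, so it would enclose this set. But the area of the set does not depend on $t$ and exceeds the area enclosed initially, contrary to Liouville's theorem.

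Thus (5) implies (2). By (3),

$$\langle E\rangle\sim\langle W_\infty\rangle\,a^{1/(m+1)},\qquad \mathrm{Var}\,E\sim(\mathrm{Var}\,W_\infty)\,a^{2/(m+1)},$$

with nonzero coefficients. In the rest of this section $m\ge2$ and $a$ is frozen.

### 2.3. Reduction to one point of the orbit

By scaling, take $a=1$ and $q^{2m}+mp^2=1$. Along the orbit define

$$y=q^2,\qquad A=q^{2m}+p^2,\qquad M(t,\sigma)=\sigma\int_0^\infty e^{-\sigma t'}y(t+t')\,dt',$$

$$\Delta=y\frac{d}{dt}\frac My=\sigma(M-y)-\frac{2p}{q}M .$$

Subscripts $\sigma$ and $x$ will denote derivatives. The variational equation with zero initial data is solved by

$$2\,\partial_aq(t)=(A(0)t+q_0p_0)\,p(t)-p_0^2\,q(t).$$

Multiplying by $e^{-\sigma t}q$ and integrating gives

$$\partial_aU=-\frac A2F,\qquad F=M_\sigma-\frac{qp\,\Delta}{\sigma A}.$$

We have $\dot M=\sigma(M-y)$, $\frac d{dt}(p/q)=-A/y$ and $\frac d{dt}(qp/A)=1-2q^{2m}/A^2$. These imply

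$$\dot\Delta-\sigma\Delta=\frac{2AM}{y}>0,\qquad \dot F-\sigma F=\frac{2q^{2m}}{\sigma A^2}\,\Delta .$$

Between consecutive zeros of $q$, the function $e^{-\sigma t}\Delta$ therefore increases from $-\infty$ to $+\infty$. It is negative at the turning point, so its unique zero lies on the inward part of the swing. We call this zero the *critical point*. Both $M/y$ and $e^{-\sigma t}F$ are minimal there, and $F=M_\sigma$ there. Hence **(5) holds if $M_\sigma>0$ at the critical point.**

Put $r(\sigma)=\min M/y$. The minimum is nondegenerate, and at it

$$r=\frac{\sigma}{\sigma+2|p/q|},\qquad r'(\sigma)=\frac{M_\sigma}{y}. \tag{7}$$

Also $r(0+)=c_0$, the time average of $y$.

We next show that $r\le1/2$. Start the orbit at the inward point where $\sigma q+2p=0$, and put

$$Z=e^{-\sigma t}(\sigma q+2p)^2,\qquad f(\eta)=(\sigma^2+4\eta^{2m-2})^{-1}.$$

Then $f(|q|)\dot Z=-e^{-\sigma t}(\sigma y+\dot y)$. Integrating by parts, we find at the starting point

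$$2M-y=\int_0^1f'(\eta)\sum(Z_{\rm out}-Z_{\rm in})\,d\eta,$$

where the sum is over the outward and inward crossings of $|q|=\eta$.

For $\eta>|q_0|$, pair each outward crossing with the next inward one. Clearly $Z_{\rm out}\ge Z_{\rm in}$.

For $\eta<|q_0|$, pair each inward crossing with the next outward one. They are at most $2\eta/|p|$ apart in time, and $v=\sigma\eta/(2|p|)<1$. Hence

$$\frac{Z_{\rm out}}{Z_{\rm in}}\ge e^{-4v}\Big(\frac{1+v}{1-v}\Big)^2\ge1.$$

Since $f'\le0$, we get $2M\le y$, and so $r\le1/2$.

### 2.4. Estimates at the critical point

The quarter period is $\ell=\sqrt m\,\Lambda$, and

$$\Lambda=\frac{B(\frac1{2m},\frac12)}{2m},\qquad c_0=\frac{B(\frac3{2m},\frac12)}{B(\frac1{2m},\frac12)} .$$

From now on $\ell$ is the unit of time, and $\sigma$ is rescaled accordingly. On the inward quarter let $x\in[0,1]$ be the time remaining to the zero of $q$. Put $\xi=1-x$ and $u=\sigma x$, and write $p=q_x=\Lambda\sqrt{1-q^{2m}}\ge0$. The function $q(x)$ is concave. So $x\le q/p$, and (7) shows that $u\le2$ at the critical point.

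Since $p^2/\ell^2=(1-y^m)/m\le1-y$, we have

$$\frac{d}{d\xi}\frac pq=\frac{\ell^2}y-(m-1)\frac{p^2}{q^2}\ge\ell^2-(m-2)\frac{p^2}{q^2}.$$

It follows that

$$\frac pq\ge P(\xi):=\frac{\ell\tanh(\sqrt{m-2}\,\ell\xi)}{\sqrt{m-2}}, \tag{8}$$

where $P=\ell^2\xi$ for $m=2$.

Now put

$$D=y-\tfrac12xy_x=\ell^2q\int_0^xx'q^{2m-1}dx',\qquad g(\sigma)=\big(M+\tfrac12\sigma M_\sigma\big)_{x=0}.$$

From $M+M_x/\sigma=y$, the function $N=\sigma M_\sigma-xM_x+2M$ satisfies $N+N_x/\sigma=2D$ and $N(0)=2g$. At the critical point $N=\sigma M_\sigma+2rD$, and so

$$\tfrac12\sigma e^uM_\sigma=g-rDe^u+\int_0^ue^{u'}D(u'/\sigma)\,du'.$$

Because $q/x$ decreases, $D/x^{2m+2}$ decreases from its initial value $m\Lambda^{2m+2}/(2m+1)$. Also, by differentiation,

$$\int_0^ue^{v}v^n\,dv\ge \frac{e^uu^{n+1}}{n+1+u}.$$

For any $\bar r\in[0.45,0.5]$ with $r\le\bar r$, we conclude that at the critical point

$$\tfrac12\sigma e^uM_\sigma\ge g(\sigma)-L(x,\sigma,\bar r), \tag{9}$$

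$$L(x,\sigma,\bar r)=\frac{m(\Lambda x)^{2m+2}}{2m+1}\,e^u\Big(\bar r-\frac{u}{2m+3+u}\Big).$$

The function $L$ increases with $x$ for $u\le3$, which covers every use below.

To estimate $g$, put $S=\sinh\sigma\xi/\sinh\sigma$ and $\chi(\sigma)=\sigma\coth\sigma$. Summing over periods gives

$$M|_{x=0}=-\int_0^1yS_x\,dx=\int_0^1y_xS\,dx,$$

so $M_\sigma<0$ at $x=0$. Integrating by parts with $y_{xx}=2\Lambda^2(1-(m+1)q^{2m})$, we obtain

$$\sigma^2g=(m+1)\Lambda^2\int_0^1(q^{2m})_x\,(-\sigma S_\sigma)\,dx. \tag{10}$$

This formula has two consequences. First,

$$-\sigma S_\sigma=(\cosh u-\coth\sigma\sinh u)\big(\chi(\sigma)-\chi(\sigma-u)\big).$$

At fixed $u<\sigma$, both factors are positive and increase with $\sigma$, since $\chi$ is convex and increasing. Moreover $(q^{2m})_x/x^{2m-1}$ decreases with $x$. Substituting $x=u/\sigma$ in (10) shows that

$$\sigma^{2m+2}g(\sigma)\ \text{ is increasing}. \tag{11}$$

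Second,

$$-\sigma S_\sigma=\frac{\sigma\xi}{\sinh\sigma}\sum_{j\ge0}\big(\chi(\sigma)-1-2j\big)\frac{(\sigma\xi)^{2j}}{(2j+1)!}.$$

For $\sigma\le4$ we have $\chi<5$, so the sum is concave in $\xi^2$. It vanishes at $\xi=1$ and is therefore at least $(\chi-1)(1-\xi^2)$. The limit $\sigma\to0$ of (10) gives $(m+1)\Lambda^2\int_0^1(q^{2m})_x\,\xi(1-\xi^2)\,dx=3c_0$. Hence

$$g\ge c_0\,g_\infty,\qquad g_\infty(\sigma)=\frac{3(\coth\sigma-1/\sigma)}{\sinh\sigma}\qquad(\sigma\le4). \tag{12}$$

The function $e^\sigma g_\infty$ is increasing. This is equivalent to

$$(\coth\sigma-1)(2\coth\sigma+1-1/\sigma)\le\sigma^{-2},$$

which follows from $\coth\sigma\le1/\sigma+\sigma/3$ and $e^{2\sigma}-1\ge2\sigma+2\sigma^2+\frac43\sigma^3$.

### 2.5. Four sufficient conditions

For a constant $\rho\in(0,1)$ define

$$\xi_*(\sigma)=\frac2\pi\arctan\frac{\rho\sigma}\pi,\qquad x_*=1-\xi_*,\qquad r_1(\sigma)=\frac{\sigma}{\sigma+2P(\xi_*)}.$$

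The function $r_1$ increases, because $P(\xi_*(\sigma))$ is concave and vanishes at zero. Suppose that $\rho$ and $\sigma_a<\sigma_b$ satisfy:

- **(a)** $M_\sigma>0$ at $x=x_*(\sigma)$ for $0<\sigma\le\sigma_b$.
- **(b)** $\sigma_a<\hat\sigma:=2c_0P(\xi_*(\sigma_a))/(1-c_0)$, that is, $r_1(\sigma_a)<c_0$.
- **(c)** For each $\sigma\in[\sigma_a,\sigma_b]$, $L(x_*,\sigma,\bar r)<g(\sigma)$ for some $\bar r\in[0.45,0.5]$ with $\bar r\ge\min(r_1,\frac12)$.
- **(d)** $L(2/\sigma_b,\sigma_b,\frac12)=\dfrac{me^2}{4m+10}\Big(\dfrac{2\Lambda}{\sigma_b}\Big)^{2m+2}<g(\sigma_b)$.

These conditions imply (5). To see this, assume that $M_\sigma\le0$ at the critical point for some $\sigma$.

By (9), (11), (d) and $u\le2$, we have $\sigma<\sigma_b$. The function $e^{-\sigma\xi}M_\sigma$ is convex in $\xi$, since its second derivative is $e^{-\sigma\xi}y_x$, and it is negative at $\xi=1$. By (a), it is then positive on $[0,\xi_*]$. So the critical point has $x<x_*$, and (7) and (8) give $r<r_1(\sigma)$. Now (9) and (c) force $\sigma<\sigma_a$, and hence $r<r_1(\sigma_a)$.

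Thus $r'>0$ whenever $r\ge r_1(\sigma_a)$. By (b), $r(0+)=c_0>r_1(\sigma_a)$. So $r$ never leaves this range, and $M_\sigma>0$ at the critical point for all $\sigma$.

To check (a) we use the Fourier series

$$y=c_0+\sum_{n\ge1}c_n\cos n\theta,\qquad \theta=\pi\xi.$$

All $c_n$ are nonnegative, by the Fourier rearrangement argument (see [10, 11]). Indeed, a minimizer of $\int \dot f^2/(\int f^{2m})^{1/m}$ among real functions of antiperiod 2 exists by compactness. By its Euler–Lagrange equation it is a multiple of a translate of $q(jt)$ with $j$ odd, and minimality gives $j=1$. Replacing its Fourier coefficients by their moduli preserves the numerator and cannot decrease the denominator, since $2m$ is an even integer. The result is a minimizer with its maximum at the origin. So $q$, centred at its maximum, has nonnegative coefficients, and so does $y$.

The values of $y$ and $y_{xx}$ at the endpoints give, for sums over $n\ge1$,

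$$\sum_{\rm odd}c_n=\tfrac12,\qquad \sum_{\rm even}c_n=\tfrac12-c_0,$$

$$\sum_{\rm odd}n^2c_n=\frac{(m+1)\Lambda^2}{\pi^2},\qquad \sum_{\rm even}n^2c_n=\frac{(m-1)\Lambda^2}{\pi^2}.$$

Let $C_o=c_3+c_5+\cdots$ and $C_e=c_4+c_6+\cdots$. Then $c_1=\frac12-C_o$ and

$$C_o\le\frac18\Big(\frac{(m+1)\Lambda^2}{\pi^2}-\frac12\Big),\qquad C_e\le\frac1{12}\Big(\frac{(m-1)\Lambda^2}{\pi^2}-2+4c_0\Big). \tag{13}$$

For all $m$ we also have

$$c_0\ge\tfrac13,\qquad c_1=\frac2\pi\int_0^1y_x\sin\pi x\,dx\ge\frac4{\pi^2}. \tag{14}$$

The first bound follows from $q\ge x$. For the second, $y_x$ is a concave probability density, hence a mixture of triangular ones. The triangular density with peak at $\eta$ gives the integral the value $2\sin\pi\eta/(\pi^2\eta(1-\eta))\ge2/\pi$.

Finally put $s=\sigma/\pi$, $w=s^2$ and $\delta=1-\rho$. Termwise differentiation gives

$$\pi M_\sigma=\sum_{n\ge1}c_nT_n,\qquad T_n=\frac{n\sin\big(2\arctan(s/n)-n\theta\big)}{n^2+w}.$$

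At $x_*$ we have $\tan(\theta/2)=\rho s$, and therefore

$$T_1=\delta K,\qquad K=\frac{2s(1+\rho w)}{(1+\rho^2w)(1+w)^2}\ge\frac{2s}{(1+w)^2},\qquad -T_n\le\min\Big(2\rho s,\frac n{n^2+w}\Big). \tag{15}$$

## 3. Examples

The first three examples exhaust all values of $m$ and complete the proof of (2). The fourth shows that a condition on the driving beyond those of [7] is needed.

Table 1 lists our choices of $\rho$ and $\sigma_a$. Its column $\hat\sigma$ verifies (b) in every case.

**Table 1.** The last two columns are evaluated at $\sigma_a$, with $x=x_*$ and $\bar r=1/2$. The entries for $L$ are upper bounds, and those for $\hat\sigma$ and $c_0g_\infty$ are lower bounds.

| $m$ | $\Lambda$ | $c_0$ | $\rho$ | $\sigma_a$ | $\hat\sigma$ | $L$ | $c_0g_\infty$ |
|---|---|---|---|---|---|---|---|
| 2 | 1.31103 | 0.45695 | 0.928 | $0.56\pi<1.760$ | 1.765 | – | – |
| 3 | 1.21433 | 0.43118 | 0.863 | 1.6 | 1.606 | 0.219 | 0.250 |
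| 4 | 1.16359 | 0.41421 | 0.78 | 1.35 | 1.372 | 0.243 | 0.278 |
| 5 | 1.13231 | 0.40223 | 0.73 | 1.25 | 1.294 | 0.223 | 0.285 |
| 6 | 1.11108 | 0.39332 | 0.66 | 1.15 | 1.192 | 0.238 | 0.293 |
| 7 | 1.09573 | 0.38645 | 0.66 | 1.15 | 1.228 | 0.175 | 0.288 |
| 8 | 1.08410 | 0.38098 | 0.58 | 1.1 | 1.145 | 0.204 | 0.291 |
| 9 | 1.07500 | 0.37654 | 0.58 | 1.1 | 1.172 | 0.157 | 0.287 |
| 10–13 | $>1.052$ | $>0.364$ | 0.54 | 0.9 | 0.930 | 0.270 | 0.303 |
| $\ge14$ | $\ge1$ | $\ge1/3$ | 0.48 | 0.75 | 0.768 | 0.231 | 0.293 |

In the last two rows we use the bounds

$$P(\xi)\ge\Lambda\tanh(m\Lambda\xi),\qquad L\le4^{1/m}x^{2m+2}e^u,$$

with the listed lower bounds for $\Lambda$ and $c_0$ and the smallest $m$ of the row. The bound on $L$ holds because $\Lambda=4^{\nu}\Gamma(1+\nu)^2/\Gamma(1+2\nu)\le4^\nu$, where $\nu=1/(2m)$.

### 3.1. Linear oscillator

For $m=1$, direct integration gives

$$U=\frac{(\sigma^2+2a)q^2+2\sigma qp+2p^2}{\sigma(\sigma^2+4a)},\qquad \partial_aU=-\frac{2(\sigma q+2p)^2}{\sigma(\sigma^2+4a)^2}.$$

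On a nonzero trajectory the zeros of $\sigma q+2p$ are isolated. Hence (6) remains strict and (2) follows, in agreement with [1].

### 3.2. Quartic oscillator

Take $\sigma_b=\sqrt2\,\pi$, so that $w\le2$.

*Condition (a).* By (15), for $n\ge3$,

$$-T_n/K\le(1+w)^2\min\big(1,1/(6s)\big)\le1.07.$$

For $n=2$ an exact calculation gives

$$-\frac{T_2}K=\frac34\cdot\frac{16(3+w)}{3(4+w)^2}\,(1+\rho\delta w)\Big(1+\frac{\delta w}{1+\rho w}\Big)\Big(1-\frac{4\delta+2\delta^2w}{(1+\rho^2w)(3+w)}\Big).$$

The factor following $3/4$ is at most $(1+w/6)^{-1}\le e^{-w/7}$. The product of the last three factors is at most $e^{\delta w(\rho+\beta)}$, where

$$\beta=\frac{1-4/(w(3+w))}{1+\rho w}.$$

Here $\beta\le0$ for $w\le1$, and $\beta<0.32$ for $w\le2$. So $\delta(\rho+\beta)<1/7$, and $-T_2\le\frac34K$. Thus (a) follows from

$$\delta c_1>\tfrac34(\tfrac12-c_0)+1.07\,C_o+0.32\,C_e. \tag{16}$$

By (13), $C_o\le0.00281$ and $C_e\le0.00017$. The left side of (16) exceeds $0.0357$, and the right side is below $0.0354$.

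*Condition (d).* The Fourier series gives $g=\sum_{n\ge1}(-1)^{n+1}c_nn^4/(n^2+w)^2$. Since $16c_2+36C_e<0.693$, for $w\le2$ we have

$$s^2g\ge v(1-v)\Big(\frac12-\frac{0.693}{(4-3v)^2}\Big),\qquad v=\frac w{1+w}. \tag{17}$$

So $g(\sigma_b)>0.036$, whereas the left side of (d) is below $0.035$.

*Condition (c).* The right side of (17) is log-concave in $v$, so on any interval its minimum is at an endpoint. At $x=x_*$,

$$s^2L\le0.2058\,G\Big(\bar r-\frac u{7+u}\Big),\qquad G=u^2x_*^4e^u .$$

Here $u=(\pi/\rho)x_*\cot(\pi x_*/2)$ increases with $s$ and is concave in $x_*$. Hence $G$ is log-concave in $x_*$. Its values at $s=0.6,\ 0.65,\ 0.7,\ 0.75,\ 1.1$ are

$$1.2199,\quad 1.2469,\quad 1.2552,\quad 1.2474,\quad 0.9487 .$$

So the maximum lies between $s=0.65$ and $s=0.75$, and extending the two chords of $\log G$ through $s=0.7$ bounds it by $1.27$. Also $r_1<0.459$ at $s=0.6$ and $r_1<0.466$ at $s=0.7$. Table 2 now proves (c).

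**Table 2.** Condition (c) for $m=2$.

| $s$ | $G\le$ | $\bar r$ | $u\ge$ | $s^2L<$ | $s^2g>$ |
|---|---|---|---|---|---|
| $[0.56,0.6]$ | 1.22 | 0.459 | 1.222 | 0.078 | 0.079 |
| $[0.6,0.7]$ | 1.27 | 0.466 | 1.275 | 0.082 | 0.084 |
| $[0.7,1.1]$ | 1.27 | 0.5 | 1.392 | 0.088 | 0.092 |
| $[1.1,\sqrt2]$ | 0.95 | 0.5 | 1.705 | 0.060 | 0.072 |

### 3.3. Higher power law potentials

Take $\sigma_b=3.5$ for $m=3$ and $\sigma_b=\pi$ for $m\ge4$.

*Condition (a).* For $m=3$ we have $w<1.242$ and $\beta<0.13$. Again $\delta(\rho+\beta)<1/7$, so (16) suffices. Now $C_o\le0.01221$ and $C_e\le0.00197$. The left side of (16) exceeds $0.0668$, and the right side is below $0.0654$.

For $m\ge4$ we have $s\le1$, and (15) gives $-T_n\le bK$ for all $n\ge2$, where

$$b=\max\Big\{\rho\Big(1+\frac1{16\rho^2}\Big)^2,\ \frac45\Big\}.$$

To see this, use $-T_n\le2\rho s$ for $s\le1/(4\rho)$. For larger $s$ use $-T_n\le2/(4+w)$, noting that $(1+w)^2/(s(4+w))$ has no interior maximum. So (a) holds if

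$$\delta/b>(1-c_0)/c_1-1.$$

Table 3 checks this, with $c_1$ bounded by (13) for $m\le9$ and by (14) otherwise.

**Table 3.** Condition (a) for $m\ge4$.

| $m$ | 4 | 5 | 6 | 7 | 8 | 9 | 10–13 | $\ge14$ |
|---|---|---|---|---|---|---|---|---|
| $\delta/b\ge$ | 0.231 | 0.296 | 0.393 | 0.393 | 0.514 | 0.514 | 0.575 | 0.650 |
| $(1-c_0)/c_1-1<$ | 0.229 | 0.286 | 0.340 | 0.392 | 0.445 | 0.499 | 0.570 | 0.645 |

*Condition (d).* For $m=3$ the left side is below $0.0542$, and (12) gives $g(3.5)>0.0559$. For $m\ge4$ we have $g(\pi)\ge g_\infty(\pi)/3>0.059$. The left side is below $0.057$ for $m=4$, and below $\frac14e^2(0.721)^{12}<0.037$ for $m\ge5$.

*Condition (c).* Take $\bar r=1/2$. Table 1 gives $L<c_0g_\infty$ at $\sigma_a$. Since $e^\sigma g_\infty$ increases, it suffices by (12) to show that $e^\sigma L(x_*(\sigma),\sigma,\frac12)$ decreases on $[\sigma_a,\sigma_b]$.

Put $\tau=\rho\sigma/\pi\le1$. The function $(1+\tau^2)x_*$ is convex in $\tau$ and equals one at $\tau=0$ and $\tau=1$. Hence $-x_*'/x_*\ge2\rho/\pi^2$, where the prime denotes $d/d\sigma$. Also $u=(2/\rho)\tau\,\mathrm{arccot}\,\tau$ is increasing and concave, with $u'\le1$. Therefore

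$$\frac{d}{d\sigma}\log(e^\sigma L)\le\Big(1+\frac{2m+1}{2m+3}\,u'(\sigma_a)\Big)-\frac{4(m+1)\rho}{\pi^2}.$$

For $m=3,4,5,6$ the bracket is below $1.391,\ 1.50,\ 1.55,\ 1.61$, and the subtracted term exceeds $1.399,\ 1.58,\ 1.77,\ 1.87$, respectively. For $m\ge7$ the bracket is below 2 and the subtracted term exceeds 2.

This proves (c). With it, (5) holds for all $m\ge2$ and (2) holds for all $m\ge1$.

### 3.4. An unbounded driving that lowers the action

Let $m\ge2$. We start from a finite ramp close to resonance, the kind of protocol for which a decrease was found in [2, 5]. The period decreases with the energy. So we can choose $E_1<E_2$ and a time $t_1$ that is a quarter period at $E_1$ and a half period at $E_2$.

First take $\log a=\gamma\min(t,t_1)$ with $\gamma>0$ small. From $\dot W=\frac12\dot\lambda\,\frac{d}{dt}(qp)$ we get

$$W(t_1)-W(0)=-\frac{\gamma}{2m+2}\,[q_fp_f]_0^{t_1}+O(\gamma^2), \tag{18}$$

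smoothly in the initial point. Define

$$J(E)=\iint_{H(q_0,p_0,0)\le E}\big(W(t_1)-W(0)\big)\,dq_0\,dp_0 .$$

Let $\Omega'$ be the image of the integration domain at time $t_1$, and let $\Omega=\{\lambda H\le E\}$ at that time. These sets have equal area, and $\lambda H$ is obtained from the initial Hamiltonian by an area-preserving scaling. Hence

$$J(E)=\iint_{\Omega\triangle\Omega'}|\lambda H-E|\,dq\,dp .$$

At $E_2$ the first-order term in (18) vanishes identically, so $J(E_2)=O(\gamma^4)$. At $E_1$ it does not, because $q_fp_f$ changes sign after a quarter period. So $J(E_1)\ge C\gamma^2$ with $C>0$. For small $\gamma$ there is therefore an $E_0\in(E_1,E_2)$ with $J'(E_0)<0$. Since $J'(E_0)$ is the period times $\langle W(t_1)\rangle-E_0$, we have $\langle W(t_1)\rangle<E_0$.

Now approximate $\min(t,t_1)$ uniformly by a smooth, concave, nondecreasing function $h$, with $h(0)=0$ and $h$ constant for $t\ge t_1$. Take

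$$a(t)=e^{\gamma h(t)}(1+\epsilon t).$$

Section 2.1, applied from time $t_1$, gives $W_\infty=W(t_1)+O(\epsilon)$. By continuous dependence, $\langle W_\infty\rangle<E_0$ for a close enough approximation and small $\epsilon>0$. A rescaling of time moves $E_0$ to any prescribed value.

Thus, *for every $m\ge2$ and $E_0>0$, there is a smooth, increasing, unbounded driving with strictly decreasing $\dot a/a$ whose final action ratio is smaller than one.*

## 4. Discussion and conclusion

We have proved that completely monotone driving strictly increases the final action at the mean energy, and hence the Gibbs entropy, in every potential of the family (1). For $a=1+\epsilon t$ this establishes the numerical observation of [7] for all $m$, $\epsilon$ and $E_0$. The power laws for the mean energy and the variance hold for the exact dynamics, with nonzero coefficients and the error bound (3).

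The leading WKB approximation cannot decide the sign. It replaces $W_\infty$ by

$$E_0-\tfrac12\dot\lambda(0)q_0p_0+\tfrac18\dot\lambda(0)^2q_0^2,$$

whose mean exceeds $E_0$ whenever $\dot a(0)\ne0$. It therefore predicts an increase even for the drivings of section 3.4, where the action decreases. The sign depends on the whole function $a(t)$.

We do not claim that complete monotonicity is necessary, and (2) concerns only the limit $t\to\infty$. The comparison principle (6) holds for all nondecreasing $C^1$ drivings. Whether it extends to non-integer exponents, or to a useful class of non-homogeneous potentials, is left open.

## References

[1] Robnik M and Romanovski V G 2006 *J. Phys. A: Math. Gen.* **39** L35 (arXiv:nlin/0506033)

[2] Papamikos G and Robnik M 2011 *J. Phys. A: Math. Theor.* **44** 315102

[3] Andresas D, Batistić B and Robnik M 2013 Statistical properties of 1D parametrically kicked Hamilton systems, arXiv:1311.1971

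[4] Robnik M 2016 Recent results on time-dependent Hamiltonian oscillators *Eur. Phys. J. Spec. Top.* **225**, doi:10.1140/epjst/e2016-02656-1

[5] Acconcia T V and Bonança M V S 2016 Microcanonical Szilárd engines beyond the quasistatic regime, arXiv:1606.00944

[6] Allahverdyan A E and Nieuwenhuizen Th M 2007 *Phys. Rev. E* **75** 051124

[7] Andresas D and Robnik M 2014 Statistical properties of the energy in time-dependent homogeneous power law potentials, arXiv:1405.5803

[8] Papamikos G and Robnik M 2012 *J. Phys. A: Math. Theor.* **45** 015206

[9] Kiguradze I T and Chanturia T A 1993 *Asymptotic Properties of Solutions of Nonautonomous Ordinary Differential Equations* (Dordrecht: Kluwer)

[10] Lenzmann E and Sok J 2018 A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order, arXiv:1805.06294

[11] Kfoury P and Le Coz S 2024 Variational properties of space-periodic standing waves of nonlinear Schrödinger equations with general nonlinearities, arXiv:2403.20068
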